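# A short proof of Takahashi's theorem on one-dimensional sheaves on log Calabi–Yau surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takahashi proved that the moduli space of one-dimensional sheaves on a rational surface, with fixed intersection with an anticanonical curve $D$, is formally a product of Hilbert schemes of type $A$ singularities and a smooth factor. We give a short proof by restricting the sheaf to $D$. It uses no compactified Jacobians, Hilbert schemes of curves or nondegeneracy conditions. It also identifies the singularity explicitly from the Jordan type of the restricted sheaf.

## 1. Introduction

We work over $\mathbb C$, in the setting of [Ta, §2]. Let $X$ be a smooth projective rational surface and $D\in|-K_X|$, possibly reducible or nonreduced. Let $\beta$ be a curve class of arithmetic genus $g$ with $w=\beta\cdot D>0$. (The case $w=0$, excluded in [Ta], is Remark 3.) Let $\mathfrak d=\sum_{i=1}^k w_iP_i$ be an effective divisor on the smooth locus of $D$, with the $P_i$ distinct and $\mathfrak d\sim\beta|_D$.

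Let $\mathcal M_\beta$ be the moduli space of sheaves on $X$ that are torsion-free of rank one on an integral curve $C\not\subset D$ of class $\beta$. Let $\mathcal M\subset\mathcal M_\beta$ be the scheme-theoretic fibre over $\mathfrak d$ of the map $F\mapsto\operatorname{Supp}(F)|_D$, where the support is defined by the zeroth Fitting ideal. Write $S_{m-1}=\{yz=x^m\}\subset\mathbb A^3$ for the singularity of type $A_{m-1}$.

**Theorem (Takahashi [Ta, Theorem 5.1]).** *Each point $F\in\mathcal M$, with support $C$, is formally isomorphic to a point of*
$$\prod_{i=1}^k\operatorname{Hilb}^{d_i}(S_{w_i-1})\times\mathbb A^{2d},\qquad\text{where } d_i\le\delta(C,P_i)\text{ and } d=g-\sum_i d_i .$$

The only earlier proof I know is Takahashi's. It identifies $\mathcal M$ with a relative compactified Jacobian. It then uses Gorenstein duality and auxiliary general points to find a twisted Abel map that is a local isomorphism from the relative Hilbert scheme of the curves. It maps that scheme to Hilbert schemes of surface singularities, and shows that this map is smooth under a nondegeneracy condition. Finally it verifies the condition for the linear system at hand.

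### What is new

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_r>0)$ be a partition of $m$. Put
$$n(\lambda)=\sum_j(j-1)\lambda_j,\qquad \Delta=\operatorname{diag}(x^{\lambda_1},\dots,x^{\lambda_r}),\qquad T_\lambda=\operatorname{coker}\Delta=\bigoplus_j\mathbb C[[x]]/(x^{\lambda_j}).$$
Let $V_\lambda$ be the space of $r\times r$ matrices $b$ over $\mathbb C[x]$ with $\deg b_{jl}<\min(\lambda_j,\lambda_l)$. Let $U_\lambda$ be the formal completion of the affine space $\Delta+V_\lambda$ at $\Delta$. Then
$$\dim U_\lambda=\sum_j(2j-1)\lambda_j=m+2n(\lambda).$$
For $B$ in $U_\lambda$, the polynomial $\det B$ is monic of degree $m$. Define
$$W_\lambda=\{B\in U_\lambda:\ \det B=x^m\}.$$
Finally, let $I_\lambda\subset\mathbb C[x,y]$ be the ideal generated by the monomials
$$y^{j-1}x^{\lambda_{j+1}+\dots+\lambda_r}\qquad(1\le j\le r).$$
It has colength $n(\lambda)$ and contains $x^m$. Hence $Z_\lambda=V(I_\lambda,z)$ is a subscheme of $S_{m-1}$ of length $n(\lambda)$.

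Now fix $F\in\mathcal M$ with support $C$. Choose local coordinates $x_i,y_i$ at $P_i$ with $D=\{y_i=0\}$. The stalk of $F|_D$ at $P_i$ is a $\mathbb C[[x_i]]$-module with Fitting ideal $(x_i^{w_i})$. It is therefore isomorphic to $T_{\lambda^i}$ for a partition $\lambda^i$ of $w_i$.

**Theorem 1.** *Put $d_i=n(\lambda^i)$ and $d=g-\sum_i d_i$.*

*(a) We have $d\ge0$, and the completion of $\mathcal M$ at $F$ is isomorphic to $\prod_iW_{\lambda^i}\times\widehat{\mathbb A}^{2d}$.*

*(b) For every partition $\lambda$ of $m$, the completion of $\operatorname{Hilb}^{n(\lambda)}(S_{m-1})$ at $Z_\lambda$ is isomorphic to $W_\lambda$.*

*(c) We have $d_i\le\delta(C,P_i)$.*

The three parts together give Takahashi's theorem. They also supply a formula for $d_i$, the point of the Hilbert scheme, and equations for the singularity. Parts (a) and (b) are each a tangent space computation, and (c) is a count of lengths.

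### Credit

Restriction to $D$ is the standard way to describe symplectic leaves in Poisson moduli spaces. See Bottacin [Bo] and Markman [Mar] for Higgs bundles, Rains [Ra, §3] for simple sheaves on surfaces, and Lee–Lee [LL] for closures of leaves in the Higgs case. The space $U_\lambda$ is the polynomial form of the transverse slices of Arnold [Ar] and Mirković–Vybornov [MV]. For partitions with two parts, the map in §4 is, up to signs, that of Manolescu [Man]. Two elementary devices below also occur in [Ta]: viewing a subscheme of $\mathbb A^3$ as a graph, and placing a module between a ring and its normalization. No result of these papers is used.

## 2. Preliminaries

The letter $A$ denotes an Artinian local $\mathbb C$-algebra with maximal ideal $\mathfrak m$ and residue field $\mathbb C$. Deformations over $A$ are $A$-flat. A deformation over a complete local ring means a compatible system of deformations over its Artinian quotients. Besides Serre duality and Riemann–Roch, we use four textbook facts.

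**(F1)** A free resolution of a module lifts to any deformation of the module. Conversely, if a finite complex of flat $A$-modules is a resolution modulo $\mathfrak m$, then it is a resolution of a flat $A$-module. (This is the local criterion of flatness; cf. [Se, Appendix A].)

**(F2)** The completion of the moduli space at a stable sheaf $F$ pro-represents the deformations of $F$. Its tangent space is $\operatorname{Ext}^1(F,F)$, and it is smooth if $\operatorname{Ext}^2(F,F)=0$ [HL, §4.5].

**(F3)** Deformations over $A$ of the trivial line bundle on a projective scheme $Y$ are classified by $H^1(Y,\mathcal O_Y)\otimes\mathfrak m$. (Take logarithms of transition functions.)

**(F4)** $\operatorname{Hilb}^n(\mathbb A^2)$ is smooth of dimension $2n$ [Fo].

**Lemma 2.** *The map $b\mapsto\operatorname{coker}(\Delta+\varepsilon b)$ identifies $V_\lambda$ with the space $\operatorname{Ext}^1_{\mathbb C[[x]]}(T_\lambda,T_\lambda)$ of first-order deformations of $T_\lambda$. Every deformation of $T_\lambda$, over an Artinian or complete base, is isomorphic to $\operatorname{coker}B$ for a point $B$ of $U_\lambda$ over that base.*

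*Proof.* Let $\mathsf M$ be the ring of $r\times r$ matrices over $\mathbb C[[x]]$. Entry by entry, we see that
$$\mathsf M=V_\lambda\oplus(\mathsf M\Delta+\Delta\mathsf M).$$
The resolution of $T_\lambda$ by $\Delta$ gives $\operatorname{Ext}^1(T_\lambda,T_\lambda)=\mathsf M/(\mathsf M\Delta+\Delta\mathsf M)$. This proves the first claim.

By (F1), a deformation is the cokernel of a matrix $B\equiv\Delta\pmod{\mathfrak m}$. Suppose $B$ has the required form modulo $\mathfrak m^e$. Write the error modulo $\mathfrak m^{e+1}$ as $b+L\Delta+\Delta L'$, with $b\in V_\lambda\otimes\mathfrak m^e$ and $L,L'\in\mathsf M\otimes\mathfrak m^e$. Then $(1-L)B(1-L')$ has the required form modulo $\mathfrak m^{e+1}$. Iterating proves the second claim. ∎

## 3. Restriction to the boundary: proof of (a)

Let $\operatorname{Def}$ be the completion of $\mathcal M_\beta$ at $F$. Put $T=F|_D$, $U=\prod_iU_{\lambda^i}$ and $W=\prod_iW_{\lambda^i}$. We show that restriction to $D$ maps $\operatorname{Def}$ submersively onto a smooth hypersurface of $U$ containing $W$.

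**The source is smooth.** The equation of $D$ is a nonzerodivisor on $F$, so there is an exact sequence
$$0\to F\otimes\omega_X\to F\to T\to0.\tag{1}$$
The sheaf $F$ is stable, being torsion-free of rank one on an integral curve. So $\operatorname{Hom}(F,F)=\mathbb C$. Since $T\ne0$, (1) then gives $\operatorname{Hom}(F,F\otimes\omega_X)=0$. By Serre duality,
$$\operatorname{Ext}^2(F,F)=0,\qquad\operatorname{Ext}^2(F,F\otimes\omega_X)=\mathbb C.\tag{2}$$
Hence $\operatorname{Def}$ is smooth of dimension $1-\chi(F,F)=\beta^2+1=2g+w-1$.

**The restriction map.** By (1) and (F1), a deformation of $F$ restricts to a deformation of $T$. Applying Lemma 2 to the restriction of the universal deformation gives a morphism
$$\rho:\operatorname{Def}\to U .$$
By the first part of the lemma, its differential is the natural map
$$\operatorname{Ext}^1_X(F,F)\to\operatorname{Ext}^1_X(F,T)=\operatorname{Ext}^1_D(T,T).$$
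The equality here is adjunction, since (1) shows that $T$ is also the derived restriction of $F$. By (1) and (2), the cokernel of $\mathrm d\rho$ has dimension at most one.

For a point $B=(B_i)$ of $U$, let $\mathfrak d_B$ be the deformation of the divisor $\mathfrak d$ with equation $\det B_i$ at $P_i$. The sheaf $F$ has depth one, so it is locally resolved by a square matrix. By (F1), so is any deformation $F_A$. The support $C_A$ of $F_A$ is cut out by the determinant of this matrix, so it is a Cartier divisor deforming $C$. Fitting ideals commute with restriction, hence
$$C_A|_D=\mathfrak d_{\rho(F_A)}.\tag{3}$$
As $\det B_i$ is monic of degree $w_i$, we have $\mathfrak d_B=\mathfrak d$ exactly when $\det B_i=x_i^{w_i}$ for all $i$. Therefore the completion of $\mathcal M$ at $F$ is $\rho^{-1}(W)$.

**The hypersurface.** Since $X$ is rational, $H^1(\mathcal O_D)\cong H^2(\omega_X)=\mathbb C$. By (F3), the class of the line bundle $\mathcal O(\mathfrak d_B-\mathfrak d)$ is thus a function $h(B)$ on $U$. It vanishes on $W$. Moreover $\mathcal O(C_A-C)$ is trivial because $H^1(\mathcal O_X)=0$, so (3) gives $h\circ\rho=0$.

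To see that $\mathrm dh\ne0$, deform the first diagonal entry of $B_1$ by the factor $1+\varepsilon/x_1$. This multiplies $\det B_1$ by the same factor. Up to sign, the derivative of $h$ in this direction is the image of the principal part $1/x_1$ under the connecting map in
$$H^0\big(\mathcal O_D(P_1)/\mathcal O_D\big)\to H^1(\mathcal O_D)\to H^1(\mathcal O_D(P_1)).$$
Now $\omega_D\cong\mathcal O_D$, so duality gives $h^0(\mathcal O_D)=1$ and $h^1(\mathcal O_D(P_1))=h^0(\mathcal O_D(-P_1))=0$. The connecting map is therefore nonzero, and so is $\mathrm dh$.

**Conclusion.** The hypersurface $U_0=\{h=0\}$ is smooth of dimension $w+2\sum d_i-1$. It contains $W$, and $\rho$ factors through it. Since $\mathrm d\rho$ has corank at most one in $U$, the map $\rho:\operatorname{Def}\to U_0$ is a submersion. Its relative dimension is
$$(2g+w-1)-\Big(w+2\sum d_i-1\Big)=2d .$$
So $d\ge0$, and $\operatorname{Def}\cong U_0\times\widehat{\mathbb A}^{2d}$ over $U_0$. Hence $\rho^{-1}(W)\cong W\times\widehat{\mathbb A}^{2d}$. ∎

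## 4. From matrices to subschemes: proof of (b)

Put $n=n(\lambda)$. Let $\mathcal H$ be the completion at $(x^m,Z_\lambda)$ of the scheme of pairs $(p,Z)$, where $p$ is a monic polynomial of degree $m$ and $Z\subset\{yz=p(x)\}$ has length $n$. We construct an isomorphism $\Psi:U_\lambda\to\mathcal H$ under which $p=\det B$. Part (b) follows by taking the fibres over $p=x^m$.

**The tangent space of $\mathcal H$.** Let $Z\subset\mathbb A^3_A$ be a deformation of $Z_\lambda$. By Nakayama's lemma, $A[x,y]\to\mathcal O_Z$ is surjective. So $Z=V(I,z-f)$ for a unique deformation $I$ of $I_\lambda$ and a unique $f\in A[x,y]/I$ vanishing modulo $\mathfrak m$. Thus the $A$-points of $\mathcal H$ are the triples $(I,f,p)$ deforming $(I_\lambda,0,x^m)$ such that
$$p-yf=0\quad\text{in }A[x,y]/I.\tag{4}$$

For $A=\mathbb C[\varepsilon]$, the triples without condition (4) form a vector space of dimension $2n+n+m$, by (F4). The expression $p-yf$ is a linear map from this space to $\varepsilon\,\mathbb C[x,y]/I_\lambda\cong\mathbb C^n$. It is surjective already with $I$ held fixed. Indeed $x^m\in I_\lambda$, so the quotient is spanned by $1,x,\dots,x^{m-1}$ and the multiples of $y$. The tangent space of $\mathcal H$ therefore has dimension $N=m+2n=\dim U_\lambda$.

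**The map.** Given $B\in U_\lambda(A)$, form $\widetilde B$ by subtracting $y$ from each entry just above the diagonal. Let $B'$ be $\widetilde B$ with its first column deleted, and let $c=(c_1,\dots,c_r)$ be the cofactors of that column. Laplace expansion gives $c\widetilde B=(\det\widetilde B,0,\dots,0)$. In particular we have a complex
$$0\to A[x,y]^{r-1}\xrightarrow{\ B'\ }A[x,y]^r\xrightarrow{\ c\ }A[x,y].$$
Modulo $\mathfrak m$ we have $c_j=y^{j-1}x^{\lambda_{j+1}+\dots+\lambda_r}$, and the columns of $B'$ are the relations $x^{\lambda_j}c_j=yc_{j-1}$. This is the usual Hilbert–Burch resolution of $\mathbb C[x,y]/I_\lambda$ [Ei, Theorem 20.15]. By (F1), the ideal $I=(c_1,\dots,c_r)$ is a deformation of $I_\lambda$, and $c$ identifies $\operatorname{coker}B'$ with $I$.

Put $p=\det B$ and write $\det\widetilde B=p-yf$. Then $f$ vanishes modulo $\mathfrak m$, because $\widetilde B$ is triangular modulo $\mathfrak m$. Condition (4) holds because $\det\widetilde B\in I$. We set $\Psi(B)=(I,\,f\bmod I,\,p)$.

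**It is an isomorphism.** The first column of $\widetilde B$ maps to $p-yf\in I$, so $\operatorname{coker}\widetilde B\cong I/(p-yf)$. Setting $y=0$ gives
$$\operatorname{coker}B\cong I\big/\big(yI+(p-yf)\big).$$
The right side depends on $f$ only modulo $I$. So $\Psi(B)$ determines $\operatorname{coker}B$. In particular, if $\mathrm d\Psi(b)=0$, then $\operatorname{coker}(\Delta+\varepsilon b)$ is the trivial deformation, and $b=0$ by Lemma 2.

Thus $\mathrm d\Psi$ is injective, so $\Psi^*:\mathcal O_{\mathcal H}\to\mathcal O_{U_\lambda}\cong\mathbb C[[t_1,\dots,t_N]]$ is surjective. The ring $\mathcal O_{\mathcal H}$ is itself a quotient of a power series ring in $N$ variables. A proper quotient of that ring has dimension less than $N$, so $\Psi^*$ is an isomorphism. ∎

## 5. The bound by the $\delta$-invariant: proof of (c)

Drop the index $i$. Let $R=\widehat{\mathcal O}_{C,P}$ and let $\widetilde R$ be its normalization, so that $\delta(C,P)=\dim\widetilde R/R$. View $E=\widehat F_P$ as a fractional ideal of $R$. A general $\mathbb C$-linear combination $s$ of generators of $E$ has minimal order on every branch. Then $Rs\subset E\subset\widetilde Rs$, so
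$$\dim E/Rs\le\delta(C,P).$$

Filter $E$ by the submodules $E_j=Rs+y^jE$, for $j\ge0$. We have $y^{j-1}E/y^jE\cong T_\lambda$. Hence $E_{j-1}/E_j\cong T_\lambda/K_j$, where $K_j$ is the intersection of $y^{j-1}E/y^jE$ with the image of $Rs$ in $E/y^jE$.

That image is generated over the principal ideal domain $\mathbb C[[x]]$ by the $j$ elements $s,ys,\dots,y^{j-1}s$. So its submodule $K_j$ has at most $j$ cyclic summands. The invariant factors of a submodule of $T_\lambda$ are bounded termwise by those of $T_\lambda$, so $\dim K_j\le\lambda_1+\dots+\lambda_j$. Therefore
$$\delta(C,P)\ \ge\ \sum_{j=1}^r\dim E_{j-1}/E_j\ \ge\ \sum_{j=1}^r(\lambda_{j+1}+\dots+\lambda_r)\ =\ n(\lambda).\qquad∎$$

This completes the proof of Theorem 1, and with it Takahashi's theorem.

## 6. Remarks

**1. Examples.** If $F$ is invertible at $P_i$, then $\lambda^i=(w_i)$ and $W_{\lambda^i}$ is a point. The partition $(m-1,1)$ gives the singularity $S_{m-1}$ itself. The partition $(2,2)$ gives the point $(x^2,y,z)$ of $\operatorname{Hilb}^2(S_3)$, which is the example computed in [Ta, §4.1].

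Our $d_i$ can be much smaller than $\delta(C,P_i)$. Suppose $C$ is locally $x^2=y^{2e+1}$ with $e\ge1$, and $F$ is locally the structure sheaf of the normalization. Then $\lambda^i=(1,1)$, so $d_i=1$, while $\delta=e$.

**2. Nonintegral supports.** Section 3 uses integrality of $C$ only to know that $F$ is stable. So the product decomposition given by (a) and (b) holds at every stable one-dimensional sheaf of class $\beta$ whose Fitting support cuts out $\mathfrak d$ on $D$.

**3. The case $\mathfrak d=0$.** Here the assertion is that $\mathcal M$ is smooth of dimension $2g$. As $C$ misses $D$, we have $\dim\operatorname{Ext}^1(F,F)=\beta^2+2=2g$ and $\dim|C|=h^0(\omega_C)=g$. The line bundles on integral members of $|C|$ form an open subset of $\mathcal M$ of pure dimension $2g$. This subset is dense, because a torsion-free sheaf of rank one on an integral curve in a smooth surface is a limit of line bundles [AIK]. So the local dimension of $\mathcal M$ equals the dimension of its tangent space at every point.
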